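\documentclass[aps,prl,preprint,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}[1]{\noindent\textit{#1.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Recovering the Full Phase-Space Dynamics of an External Cavity Semiconductor Laser from Its Intensity--Voltage Portrait}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intensity--voltage portrait of an external-cavity semiconductor laser is a planar projection of an infinite-dimensional trajectory. We prove that, in the Lang--Kobayashi model, this projection can be undone. Any arc of a nonstationary portrait determines the entire trajectory, up to a time shift and a constant optical phase, and the optical frequency is given by an explicit formula. The voltage alone, or the intensity alone, distinguishes all trajectories on the global attractor, except for pairs of continuous-wave states that exist at finitely many feedback phases. Away from these states and the off state, recovery from equally spaced samples is Lipschitz stable. Almost every set of more than $2D$ sampling times embeds an attractor of dimension $D$. No genericity is assumed for the observable or the dynamics, and the results hold from the first instability through coherence collapse.
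\end{abstract}

\maketitle

\section{Introduction}

An experiment on a nonlinear system rarely has access to every dynamical variable, and what it displays is a projection of the motion in phase space. The gap is especially wide for an external-cavity semiconductor laser (ECL). Its state consists of the inversion $N$ together with the history of the optical field $E=\sqrt I\,e^{i\phi}$ over one round trip $\tau$. The resulting high-dimensional dynamics underlie applications to encrypted communications, random bit generation, and reservoir computing \cite{Soriano}.

Chang \textit{et al.} \cite{Chang} recorded the intensity $I(t)$ together with the terminal voltage $V(t)$, which tracks $N(t)$. They obtained $I$-$V$ phase portraits from continuous-wave (CW) operation to coherence collapse (CC), with $\phi$ projected out. Experiments that include the phase or frequency use an additional optical measurement, as in the tomography of Brunner \textit{et al.} \cite{Brunner} and the recent coherent detection of Kudo \textit{et al.} \cite{Kudo}. Unmeasured variables have also been inferred by machine learning, for a three-variable model of an optically injected laser \cite{Cunillera}. These works leave open how much the $I$-$V$ projection actually loses.

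Reference \cite{Chang} also cautions that portraits reconstructed from one time series (TS) need not be correct, and embedding theory does not remove this doubt. The theorems of Refs.~\cite{Takens,Sauer} concern \textit{generic} observables. So does Robinson's infinite-dimensional version \cite{Robinson}, which is the one applied to delay equations \cite{Dellnitz}. The version for a fixed observable perturbs the dynamics instead \cite{Navarrete}. None of them says whether the particular observables $I$ and $V$ work for the laser equations. Lipschitz stability is harder still. It is known under additional conditions for linear systems and for randomly drawn observables \cite{Yap,Eftekhari}, and is taken as a hypothesis in recent work on infinite-dimensional systems \cite{Tong}. Closest to our needs are the results of Kukavica and Robinson \cite{Kukavica} and Sontag \cite{Sontag}, by which finitely many samples of a finite-dimensional family of analytic signals carry as much information as the signals themselves. To use that idea, one must first know that the signal determines the state.

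In this study, we prove that \textit{the $I$-$V$ portrait determines the full nonstationary trajectory of the Lang--Kobayashi (LK) model \cite{Lang}, including the optical phase}. We give the inverse explicitly, list all stationary exceptions, and prove stability. The work is entirely analytical.

Two examples show where the difficulty lies. First, the intensity equation contains only the cosine of the round-trip phase difference. Solving it leaves a sign undecided, and the choice recurs each time the cosine reaches $\pm1$. Second, suppose the linewidth-enhancement factor $\alpha$ and the feedback phase both vanish. Then $E$ and its complex conjugate are both solutions, with identical portraits and mirrored optical spectra, so the sign cannot be recovered. We shall see that any $\alpha\neq0$ removes this ambiguity for every nonstationary trajectory.

\section{Theoretical Setup}

We measure time in photon lifetimes and write $f_\tau(t)=f(t-\tau)$. The LK equations with gain compression are
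\begin{align}
\dot E&=(g+i\alpha N)E+\kappa e^{-iC}E_\tau, \label{field}\\
T\dot N&=P-N-(1+2N)s, \label{carrier}
\end{align}
where
\[
I=|E|^2,\qquad s=\frac{I}{1+\epsilon I},\qquad 1+2g=\frac{1+2N}{1+\epsilon I}.
\]
Here $\kappa$ is the feedback rate, $C$ the feedback phase, $P$ the pump, and $T$ the carrier lifetime. The original model has $\epsilon=0$. Throughout we assume
\[
\alpha\ne0,\qquad 0<\kappa<\tfrac12,\qquad P>-\tfrac12,\qquad T,\tau>0,\qquad \epsilon\ge0 .
\]
The bound on $\kappa$ says that the feedback rate is below the cavity decay rate of the field.

As in Ref.~\cite{Chang}, we take $V=V_0+V_1N$ with constants $V_0$ and $V_1\neq0$. That experiment records AC-coupled, filtered signals. We model them as convolutions $I_{AC}=\mu_I*I$ and $V_{AC}=\mu_V*V$, where the impulse responses are finite measures whose Fourier transforms vanish at most at zero frequency.

A \textit{trajectory} is a solution $u=(E,N)$ that is bounded for all real $t$. The set $\mathcal A$ of all trajectories is the global attractor. It contains every steady, periodic, quasi-periodic, and chaotic state, whether stable or not. Two trajectories $u,\tilde u$, always taken at the same parameter values, are \textit{equivalent} if $\tilde N=N$ and $\tilde E=e^{i\theta}E$ for a constant $\theta$. The distance between their states at time $t$ is
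\[
d_t(u,\tilde u)=|\tilde N(t)-N(t)|+\min_\theta\,\max_{[t-\tau,t]}|\tilde E-e^{i\theta}E| .
\]

We need the following standard properties. Analyticity of bounded solutions of delay equations is due to Nussbaum \cite{Nussbaum}; we include a proof to make the bounds uniform.

\begin{lemma}\label{basic}
Trajectories are uniformly bounded, and $1+2N$ has a positive lower bound on $\mathcal A$. The functions $E,\bar E,N,I$ have uniformly bounded holomorphic extensions to a fixed strip about the real time axis. The set $\mathcal A$ is compact under locally uniform convergence. Either $I$ or $V$, known on an interval, determines both for all time.
\end{lemma}

\pf{Proof} Equation (\ref{carrier}) is linear in $N$, and its only bounded solution is
\begin{equation}\label{memory}
1+2N(t)=\frac{1+2P}{T}\int_{-\infty}^t\exp\Big[-\frac1T\int_{t'}^t(1+2s)\Big]dt' .
\end{equation}
Hence $0<1+2N\le1+2P$. Next,
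\[
\frac{d}{dt}(I+TN)=P-N-I+2\,\mathrm{Re}(\kappa e^{-iC}E_\tau\bar E)\le P-N-(1-\kappa)I+\kappa I_\tau .
\]
Since $2\kappa<1$, there is $\gamma>0$ with $\gamma T\le1$ and $\gamma\le1-\kappa-\kappa e^{\gamma\tau}$. The quantity
\[
W=I+T(N+\tfrac12)+\kappa e^{\gamma\tau}\int_{t-\tau}^te^{\gamma(t'-t)}I(t')\,dt'
\]
then obeys $\dot W\le P+\frac12-\gamma W$. Thus $I\le(P+\frac12)/\gamma$, and Eq.~(\ref{memory}) bounds $1+2N$ from below.

Write the equations for $v=(E,\bar E,N)$ as $\dot v=F(v,v_\tau)$. The map $F$ is holomorphic and bounded on a fixed complex neighborhood of the values taken on $\mathcal A$. Consider the ordinary differential equation $dU/dz=F(U,U_\tau)$, $U(0)=v$, in the Banach space of bounded uniformly continuous maps $\mathbb R\to\mathbb C^3$. Picard iteration gives a holomorphic solution in a disk, with radius and bound independent of $v$. By uniqueness, $U(z)=v(\cdot+z)$ for real $z$. Therefore $z\mapsto U(z)(t)$ extends $v$ to a fixed disk about each $t$.

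Compactness follows from Montel's theorem. Finally, an interval of $N$ or $I$ determines that function by analyticity. Equation (\ref{carrier}) gives $I$ from $N$, and Eq.~(\ref{memory}) gives $N$ from $I$. \epf

\section{Results and Discussion}

We first state the results for the attractor as a whole; Table \ref{tab} summarizes them. The subsections then give the proofs, following the route to chaos. Each argument appears under the regime where it matters most, but is valid in the generality stated here.

A trajectory is \textit{stationary} if $N$ is constant. We show below that it is then the off state $E\equiv0$ or a CW state $E=Ae^{i\omega t}$, $A\ne0$. We call a CW state \textit{degenerate} if
\begin{equation}\label{deg}
C+\alpha\tau N\in\pi\mathbb Z .
\end{equation}

\begin{theorem}[Exact recovery]\label{exact}
Let $u,\tilde u\in\mathcal A$.

(a) If they have the same $V$, or the same $I$, on some time interval, then they are equivalent, unless they are two degenerate CW states with frequencies $\alpha N\pm\Omega$. With the other parameters fixed, degenerate CW states exist for at most $3+2\kappa\tau/\pi$ values of $C$ modulo $2\pi$.

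In (b)--(d), let $u$ be nonstationary.

(b) Its optical frequency is $\dot\phi=\alpha N+y$, where $y$ is given in terms of $I$ and $N$ by Eq.~(\ref{inverse}) or (\ref{inverse2}).

(c) If the $I$-$V$ curves traced by $u$ and $\tilde u$ during two compact time intervals have infinitely many points in common, then $\tilde u$ is equivalent to a time shift of $u$.

(d) If $u$ and $\tilde u$ have the same $I_{AC}$ and the same $V_{AC}$ on some time interval, then they are equivalent.
\end{theorem}

By an \textit{invariant set} we mean a closed subset of $\mathcal A$ preserved by time shifts and constant phase rotations.

\begin{theorem}[Stable recovery]\label{stable}
Let $\mathcal S$ be an invariant set containing neither the off state nor a degenerate CW state.

(a) Let $O=V$ and $\beta\ge0$, or let $O=I$ and $0\le\beta<1/T$. There are $K,h_0>0$ such that, for every sampling step $0<h\le h_0$ and all $u,\tilde u\in\mathcal S$,
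\begin{equation}\label{lip}
\frac1K\sup_{t\le0}e^{\beta t}d_t\;\le\;\sup_{j\ge0}e^{-\beta jh}|\tilde O(-jh)-O(-jh)|\;\le\;K\sup_{t\le0}e^{\beta t}d_t .
\end{equation}

(b) If $\mathcal S$ contains no stationary state, there are likewise $K,h_0>0$ such that
\[
\frac1K\sup_{t\in\mathbb R}d_t\le\sup_{j\in\mathbb Z}\big(|\tilde I_{AC}-I_{AC}|+|\tilde V_{AC}-V_{AC}|\big)(jh)\le K\sup_{t\in\mathbb R}d_t .
\]
\end{theorem}

\begin{theorem}[Finitely many samples]\label{finite}
Let $\mathcal S$ be an invariant set with no degenerate CW state. Its upper box dimension $D$ with respect to $d_0$ is finite. Let $O=V$ or $O=I$, and let $k>2D$. For almost every $(t_1,\dots,t_k)\in\mathbb R^k$, the values $O(t_1),\dots,O(t_k)$ distinguish all inequivalent trajectories in $\mathcal S$.
\end{theorem}

For all but finitely many $C$, Theorem \ref{finite} applies to the whole of $\mathcal A$.

\begin{table}
\caption{\label{tab}What each type of record determines, up to a constant optical phase.}
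\begin{ruledtabular}
\begin{tabular}{lll}
Record & Determines & States excluded\\ \hline
$V$ or $I$ on an interval & trajectory & degenerate CW\\
Arc of the portrait & trajectory, up to a time shift & stationary\\
$I_{AC}$ and $V_{AC}$ on an interval & trajectory & stationary\\
Uniformly sampled past of $V$ or $I$ & state, stably & off, degenerate CW\\
$k>2D$ samples of $V$ or $I$ & trajectory & degenerate CW\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{Continuous-wave}

We begin with relations valid whenever $E\not\equiv0$. Define
\[
w=x+iy=\kappa e^{-iC}\frac{E_\tau}{E},\qquad R=\frac{I_\tau}{I},\qquad \Delta=N_\tau-N .
\]
These are ratios of analytic functions. Each has isolated zeros unless it vanishes identically, and identities between them are understood away from a discrete set of times. We have $w=\kappa\sqrt R\,e^{i\psi}$ with $\psi=\phi_\tau-\phi-C$. Equation (\ref{field}) reads $\dot E/E=g+i\alpha N+w$, so
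\begin{equation}\label{xq}
x=\frac{\dot I}{2I}-g,\qquad y^2=q:=\kappa^2R-x^2,
\end{equation}
and
\begin{equation}\label{psi}
\dot\phi=\alpha N+y,\qquad \dot\psi=\alpha\Delta+y_\tau-y .
\end{equation}
The TSs give $x$ and $q$, and only the sign of $y$ is missing. Under $(\psi,y)\to(-\psi,-y)$, every term of the equation for $\psi$ changes sign except $\alpha\Delta$. We therefore need to know when this term can vanish.

\begin{lemma}\label{period}
If $\Delta\equiv0$, the trajectory is the off state or a CW state. If $E\not\equiv0$ and $y\equiv0$, it is a degenerate CW state.
\end{lemma}

\pf{Proof} Let $E\not\equiv0$ and $\Delta\equiv0$. By Eq.~(\ref{carrier}), $I$ is $\tau$-periodic, and hence so are $g$ and $x$. Since $|w|=\kappa$, the function $w$ has no real poles or zeros, and $\psi$ can be taken analytic on $\mathbb R$.

From $y_\tau^2=y^2$ we get $y_\tau\equiv y$ or $y_\tau\equiv-y$. In the first case Eq.~(\ref{psi}) gives $\dot\psi=0$. In the second it gives $\dot\psi=-2\kappa\sin\psi$, so $\psi$ has a limit as $t\to\infty$. In both cases the periodic function $x=\kappa\cos\psi$ is a constant $x_0$.

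Thus $(I,N)$ is a periodic solution of the planar system formed by $\dot I=2(g+x_0)I$ and Eq.~(\ref{carrier}). It lies in the quadrant $I>0$, $N>-\frac12$. There the vector field divided by $I$ has divergence
\[
-\frac{\epsilon(1+2N)}{(1+\epsilon I)^2}-\frac{1+2s}{TI}<0 .
\]
By Dulac's criterion, $I$ and $N$ are constant. The continuous function $y$ has constant square and is constant too, so the state is CW.

For a CW state put $\Omega=\omega-\alpha N$ and $\chi=C+\alpha\tau N$. Equation (\ref{field}) becomes
\begin{equation}\label{ecm}
w=-g+i\Omega=\kappa e^{-i(\chi+\Omega\tau)} .
\end{equation}
If $y\equiv0$, then $\psi$ is locally constant and Eq.~(\ref{psi}) gives $\Delta\equiv0$. The state is then CW with $\Omega=0$, and Eq.~(\ref{ecm}) gives $\chi\in\pi\mathbb Z$. \epf

\pf{Proof of Theorem \ref{exact}(a) for stationary states} By Lemma \ref{basic}, the two trajectories share $I$, $N$, and $g$. If $I=0$ they coincide. Otherwise Eq.~(\ref{ecm}) gives $\tilde\Omega=\pm\Omega$. Inequivalence requires $\tilde\Omega=-\Omega\ne0$. Then $\tilde w=\bar w$, which forces $e^{2i\chi}=1$. This is Eq.~(\ref{deg}).

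To count the degenerate states, note that they satisfy $|\Omega|=\kappa|\sin\Omega\tau|$. By strict concavity, this equation has at most two positive roots on each arch of the sine, and at most one on the first. Since $|\Omega|\le\kappa$, there are at most $1+2\kappa\tau/\pi$ positive roots. Each fixes $e^{i\chi}$ and $g$ through Eq.~(\ref{ecm}). The root $\Omega=0$ adds two possibilities. Given $g$, the steady-state equations fix
\[
I=\frac{2(P-g)}{(1+2g)(2+\epsilon)},\qquad N=P-(1+2g)I,
\]
and hence $C=\chi-\alpha\tau N$ modulo $2\pi$. \epf

The exception cannot be removed. When $\chi\in\pi\mathbb Z$, conjugating Eq.~(\ref{ecm}) shows that $-\Omega$ is a solution whenever $\Omega$ is. Such pairs of external-cavity modes with equal inversion are familiar from the theory of mode beating \cite{Tager,Erneux}. We now show that they are the only ambiguity.

\subsubsection{Quasi-periodic dynamics and limit cycles}

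Once the laser leaves CW operation, Lemma \ref{period} guarantees $\Delta\not\equiv0$ and $y\not\equiv0$. This is enough to solve for the phase.

\medskip
\pf{Proof of Theorem \ref{exact}(b) and the rest of (a)} Differentiating $x=\kappa\sqrt R\cos\psi$ gives
\begin{equation}\label{xdot}
\dot x=\frac{x\dot R}{2R}-y\dot\psi .
\end{equation}
Substituting Eq.~(\ref{psi}), we obtain
\begin{equation}\label{key}
y\,(\alpha\Delta+y_\tau)=b,\qquad b:=q-\dot x+\frac{x\dot R}{2R}.
\end{equation}
The function $b$ is known from the TSs. Now square $b-\alpha\Delta y=yy_\tau$ and use $y^2=q$ and $y_\tau^2=q_\tau$:
\[
b^2-2\alpha\Delta b\,y+\alpha^2\Delta^2q=qq_\tau .
\]
This equation is \textit{linear} in $y$. If $b\not\equiv0$, it gives
\begin{equation}\label{inverse}
\boxed{\;y=\frac{b^2+q\,(\alpha^2\Delta^2-q_\tau)}{2\alpha\Delta\,b}\;}
\end{equation}
except at isolated times. If $b\equiv0$, Eq.~(\ref{key}) gives $y_\tau=-\alpha\Delta$, that is,
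\begin{equation}\label{inverse2}
y(t)=\alpha\,[N(t+\tau)-N(t)] .
\end{equation}
This proves (b).

Two nonstationary trajectories with the same $I$ and $N$ therefore have the same $\dot E/E$. Their fields are proportional on an interval, and hence everywhere by analyticity. The factor has modulus one because the intensities agree. With Lemma \ref{basic}, this completes (a). \epf

Equation (\ref{inverse}) uses the TSs only near $t$, $t-\tau$, and $t-2\tau$, with at most two derivatives. It needs neither an initial phase history nor the value of $C$. It also comes with an explicit margin. Of the four sign choices $(\pm\sqrt q,\pm\sqrt{q_\tau})$, the two with the wrong sign of $y$ violate Eq.~(\ref{key}) by $2|b|$ and $2|\alpha\Delta y|$.

The same relation measures the parameters that enter the formula. Suppose that $I$ and $N$ are calibrated and that $\tau$ and $\epsilon$ are known. Consider any instant at which
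\begin{equation}\label{instant}
V=V_\tau,\qquad 0<I_\tau^2<I\,I_{2\tau},
\end{equation}
a condition that can be checked on the record. Put $b_0=-x^2-\dot x+x\dot R/(2R)$. \textit{Then $\kappa^2$ is the larger root of}
\[
\Pi(\xi)=(\xi R+b_0)^2-(\xi R-x^2)(\xi R_\tau-x_\tau^2).
\]
Indeed, $\Delta=0$ gives $b=yy_\tau$, so $\Pi(\kappa^2)=0$. Condition (\ref{instant}) gives $0<R<R_\tau$, so $\Pi$ is a concave quadratic. Finally,
\[
\Pi'(\kappa^2)=-R(y-y_\tau)^2-(R_\tau-R)y^2\le0 .
\]
Once $\kappa$ is known, analyticity fixes $y=\pm\sqrt q$ up to one overall sign. Then $\alpha=(b-yy_\tau)/(\Delta y)$ and $e^{-iC}=wE/(\kappa E_\tau)$ follow, up to the exact symmetry $(E,\alpha,C)\to(\bar E,-\alpha,-C)$.

Equation (\ref{key}) also supplies the test of the LK model anticipated in Ref.~\cite{Chang}, and the test is complete. \textit{Let $I>0$ and $N$ be analytic functions obeying Eq.~(\ref{carrier}). If $q$ has a real-analytic square root $y\not\equiv0$ satisfying Eq.~(\ref{key}), then $I$ and $N$ come from an LK solution for some $C$.} To see this, write $x+iy=\kappa\sqrt R\,e^{i\psi}$ and define $\phi$ by $\dot\phi=\alpha N+y$. Equations (\ref{xdot}) and (\ref{key}) give $\dot\psi=\dot\phi_\tau-\dot\phi$. Hence $\psi=\phi_\tau-\phi-C$ for a constant $C$, and $\sqrt I e^{i\phi}$ solves Eq.~(\ref{field}).

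\subsubsection{Subharmonic and period-doubled}

In these regimes the portraits of Ref.~\cite{Chang} consist of several loops. One may ask whether distinct parts of the motion could project onto the same arc, or could be confused after AC coupling. Neither can happen. The first point rests on the fact that Eq.~(\ref{carrier}) fixes the speed at which a portrait is traversed.

\medskip
\pf{Proof of Theorem \ref{exact}(c)} The solutions $(t,t')$ of
\[
N(t)=\tilde N(t'),\qquad I(t)=\tilde I(t')
\]
accumulate at a real point $(t_0,t_0')$. A non-isolated point of a complex analytic set lies on a nonconstant holomorphic curve in that set \cite{Chirka}. Let $(t(z),t'(z))$ be such a curve. The function $t(z)$ is nonconstant, since otherwise the portrait of $\tilde u$ would be a single point.

Along the curve, Eq.~(\ref{carrier}) gives $\dot N(t)=\dot{\tilde N}(t')$. Differentiating $N(t)=\tilde N(t')$ therefore yields
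\[
\dot N(t(z))\,\frac{d}{dz}\,[t(z)-t'(z)]=0 .
\]
Since $\dot N\not\equiv0$, the difference $t-t'$ equals the real constant $t_0-t_0'$. Hence $\tilde N(t')=N(t'+t_0-t_0')$ identically, and part (a) applies. \epf

Taking $\tilde u=u$ and disjoint intervals shows that a portrait which retraces an arc is exactly periodic. By part (a), the least period of $V$, or of $I$, is the least period of the full motion modulo a constant phase. The projection can thus neither hide a period doubling nor create one.

To treat AC coupling we must recover the lost DC levels, for which we use the following fact.

\begin{lemma}\label{offset}
Suppose that along a trajectory
\begin{equation}\label{curve}
c_1(1+2N)=-c_2(1+\epsilon I)\,[1+(2+\epsilon)(I+c_3)]
\end{equation}
for constants with $(c_1,c_2)\ne(0,0)$ and $I+c_3\ge0$. Then the trajectory is stationary.
\end{lemma}

\pf{Proof} The factors multiplying $c_1$ and $-c_2$ are positive, so $c_1c_2<0$. Thus $I$ is a strictly increasing function of $N$ along the trajectory. By Eq.~(\ref{carrier}), $\dot N$ is then a strictly decreasing function of $N$. If $\dot N\neq0$ at some time, it has the same sign and no smaller modulus at all earlier times. This contradicts boundedness. \epf

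We also use Wiener's theorem in the following form \cite{Rudin}. If $f$ is bounded, $m\in L^1$, and $m*f=0$, then the Fourier transform of $f$ is supported in the zero set of that of $m$. Take $m$ to be one of our impulse responses convolved with a Gaussian. It follows that a bounded continuous signal annihilated by that filter is a polynomial, and hence a constant.

\medskip
\pf{Proof of Theorem \ref{exact}(d)} By Lemma \ref{basic} the filtered records are analytic, so they agree for all $t$. Hence $\tilde I=I+c_1$ and $\tilde N=N+c_2$ with constants $c_1,c_2$. Subtracting the two carrier equations gives
\[
c_2(1+2\tilde s)+(1+2N)(\tilde s-s)=0 .
\]
This is Eq.~(\ref{curve}) with $c_3=c_1$. Lemma \ref{offset} forces $c_1=c_2=0$, and part (a) applies. \epf

\subsubsection{Coherence collapse}

In CC, uniqueness alone is of limited use, because analytic continuation and differentiation both amplify measurement errors. Theorem \ref{stable} shows that the inverse problem is nevertheless well posed on the attractor. The proof follows the compactness--uniqueness scheme of control theory (see, \textit{e.g.}, Ref.~\cite{Bardos}). Its main step is to show that the only infinitesimal perturbation invisible in the portrait is a constant phase rotation.

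\medskip
\pf{Proof of Theorem \ref{stable}} Let $\mathcal T=(-\infty,0]$ in case (a). In case (b) let $\mathcal T=\mathbb R$ and $\beta=0$. Write $\|f\|=\sup_{\mathcal T}e^{\beta t}|f(t)|$ and $M=\sup_{\mathcal T}e^{\beta t}d_t$.

\textit{Step 1: reduction to continuous records.} The quantities $I,N,\dot I,\dot N$ are Lipschitz, phase-invariant functions of the state. Hence the difference $f$ of any two corresponding records obeys $\|f\|+\|\dot f\|\le K_1M$. This gives the upper bounds. It also shows that $\|f\|$ exceeds its sampled counterpart by at most $K_1hM$. So it suffices to prove $M\le K_2\|f\|$ and to take $h_0=1/(2K_1K_2)$.

Moreover, subtracting two carrier equations and integrating gives
\[
|\tilde N(t)-N(t)|\le\frac{1+2P}{T}\int_{-\infty}^te^{-(t-t')/T}\,|\tilde I-I|(t')\,dt' .
\]
For $\beta<1/T$ this bounds $\|\tilde N-N\|$ by a multiple of $\|\tilde I-I\|$. In case (a) we may therefore assume $O=V$.

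\textit{Step 2: a limiting perturbation.} Suppose there are pairs $u_n,\tilde u_n\in\mathcal S$ with $M_n>0$ and $\|f_n\|/M_n\to0$. Choose a time at which $e^{\beta t}d_t\ge M_n/2$ and shift it to $0$. With $a_n=d_0(u_n,\tilde u_n)>0$, we then have
\begin{equation}\label{norm}
d_t\le2a_ne^{-\beta t},\qquad |f_n(t)|\le o(1)\,a_ne^{-\beta t}\qquad(t\in\mathcal T).
\end{equation}
Rotate $\tilde E_n$ so that the minimum defining $d_0$ is attained at $\theta=0$. Along a subsequence, $u_n\to u$ and $\tilde u_n\to\tilde u$ in $\mathcal S$. The $a_n$ are bounded, so the limits have identical records on $\mathcal T$. By Theorem \ref{exact} they are equivalent. Hence $a_n\to0$ and $\tilde u=u$. By the hypothesis on $\mathcal S$ and Lemma \ref{period}, the limit has $E\not\equiv0$ and $y\not\equiv0$.

Put $e_n=(\tilde E_n-E_n)/a_n$ and $\nu_n=(\tilde N_n-N_n)/a_n$. These are bounded on compact subsets of $\mathcal T$. For $\nu_n$ this is Eq.~(\ref{norm}). For $e_n$, consider the windows $[t-\tau,t]$ with $t$ a multiple of $\tau/2$. On the overlap of two consecutive windows, $\max|E_n|$ stays bounded below as $n\to\infty$. By Eq.~(\ref{norm}), their optimal rotations $e^{i\theta}$ differ by $O(a_n)$. By induction from $t=0$, the rotation for each fixed window is $1+O(a_n)$, which gives the bound.

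The equations of motion now bound $\dot e_n$ and $\dot\nu_n$ on compact sets. Along a further subsequence, $e_n\to e$ and $\nu_n\to\nu$ locally uniformly, and $(\tilde I_n-I_n)/a_n\to p=2\,\mathrm{Re}(\bar Ee)$. Passing to the limit in the integrated equations shows that $(e,\nu)$ solves the linearization about $u$. In particular,
\begin{equation}\label{lin}
T\dot\nu=-(1+2s)\nu-\frac{1+2N}{(1+\epsilon I)^2}\,p .
\end{equation}

\textit{Step 3: $\nu$ and $p$ vanish.} In case (a), Eq.~(\ref{norm}) gives $\nu=0$, and then Eq.~(\ref{lin}) gives $p=0$. In case (b), the normalized differences of $N$ and $I$ are uniformly bounded on $\mathbb R$. By dominated convergence the filters annihilate $\nu$ and $p$, so both are constant. Equation (\ref{lin}) is then Eq.~(\ref{curve}) with $(c_1,c_2,c_3)=(p,\nu,0)$. Since $u$ is nonstationary, $p=\nu=0$.

\textit{Step 4: $e$ is a phase rotation.} The linearized field equation is now
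\[
\dot e=(g+i\alpha N)\,e+\kappa\exp(-iC)\,e_\tau
\]
throughout $\mathcal T$, so $e$ is infinitely differentiable. Because $p=0$, we can write $e=i\vartheta E$ with real $\vartheta$ away from the zeros of $E$. Substitution gives
\[
\dot\vartheta=w\,(\vartheta_\tau-\vartheta).
\]
The imaginary part is $y(\vartheta_\tau-\vartheta)=0$. Since $y$ has isolated zeros, $\vartheta_\tau=\vartheta$ and $\dot\vartheta=0$ away from a discrete set. Thus $\vartheta$ is constant between zeros of $E$. At a zero of order $m$, continuity of the $m$th derivative of $e$ shows that the constants on the two sides agree.

Hence $\vartheta$ is a single constant, and $\tilde E_n-\exp(i\vartheta a_n)E_n=o(a_n)$ uniformly on $[-\tau,0]$. Also $\tilde N_n(0)-N_n(0)=o(a_n)$. Together these give $a_n=d_0(u_n,\tilde u_n)=o(a_n)$, a contradiction. \epf

Equation (\ref{lip}) has a direct meaning for a finite, noisy record. Suppose the last $k$ voltage samples are known to within $\sigma$. Every trajectory in $\mathcal S$ that fits them to this accuracy has a present state, phase history included, within a constant times
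\[
\sigma+e^{-\beta kh}
\]
of the true one. No derivative of the data enters this bound.

Equation (\ref{lip}) also shows that the weighted distances between past histories of $V$, of $I$, and of the full state agree up to constant factors. Entropies, fractal dimensions, and exponential separation rates defined through these distances therefore coincide. This gives an exact form to the observation in Ref.~\cite{Chang} that the two TSs are of similar complexity.

It remains to pass to finitely many exact samples. With Theorem \ref{exact} available, we can follow the strategy of Ref.~\cite{Kukavica}, with a dimension count in the manner of Ref.~\cite{Sontag}.

\medskip
\pf{Proof of Theorem \ref{finite}} A compact invariant set of a $C^1$ map with compact derivative on a Banach space has finite box dimension \cite{Mane}. This applies to the time-$\tau$ map of Eqs.~(\ref{field}) and (\ref{carrier}). Identifying equivalent states does not increase distances, so $D<\infty$.

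Call $(t_1,\dots,t_k)$ \textit{bad} if $f=\tilde O-O$ vanishes at every $t_i$ for some inequivalent pair in $\mathcal S$. By Theorem \ref{exact}(a), the analytic function $f$ is not identically zero. Each $t_i$ is therefore a simple zero of some derivative $f^{(m_i)}$.

Fix integers $m_i\ge0$ and $l\ge1$, and compact intervals $B_i$ with rational endpoints. Let $Z$ be the set of pairs such that, for every $i$, $|f^{(m_i+1)}|\ge1/l$ on $B_i$ and $f^{(m_i)}$ has a zero $t_i\in B_i$. This zero is unique, so we obtain a map $Z\to\mathbb R^k$. The images of these countably many maps cover the bad set.

Let $m=\max m_i$, and choose $t_*$ more than $m\tau$ earlier than all the $B_i$. By the equations of motion, $O^{(m_i)}(t)$ is a smooth, phase-invariant function of $u(t),\dots,u(t-m_i\tau)$. By Gronwall's inequality, its restriction to $B_i$ depends in a Lipschitz manner on the state at $t_*$. For two pairs in $Z$ with differences $f,\hat f$ and zeros $t_i,\hat t_i$,
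\[
|t_i-\hat t_i|\le l\,|f^{(m_i)}(\hat t_i)|\le l\max_{B_i}|f^{(m_i)}-\hat f^{(m_i)}| .
\]
Each map $Z\to\mathbb R^k$ is thus Lipschitz for the product distance built from $d_{t_*}$. By invariance, $\mathcal S\times\mathcal S$ has box dimension at most $2D$ in that distance. The bad set therefore has Hausdorff dimension at most $2D<k$, and so has measure zero. \epf

\section{Conclusion}

Within the LK model, a nonstationary $I$-$V$ portrait carries all the information in the underlying trajectory, apart from the origins of time and phase. The reason is that amplitude--phase coupling distinguishes the two signs of the round-trip phase unless the inversion repeats after exactly one round trip, and only stationary states do so. The optical frequency, previously obtained from a separate optical measurement, then follows from Eq.~(\ref{inverse}). Reconstruction from the voltage or the intensity alone is also justified for these specific observables, with the exceptions listed and with Lipschitz control of measurement errors.

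The results have definite limits. They concern the deterministic single-mode model with a voltage linear in the inversion, and do not cover spontaneous-emission noise in the dynamics. The constants $K$ and $h_0$ come from a compactness argument and are not estimated. Exact embedding by finitely many samples is proved for almost every choice of times, not for equally spaced ones. Whether present detectors are accurate enough for Eq.~(\ref{inverse}) is an experimental question, which could be settled by comparing the formula with a simultaneous coherent measurement of the phase.

\begin{thebibliography}{99}
\bibitem{Soriano} M. C. Soriano, J. Garc\'ia-Ojalvo, C. R. Mirasso, and I. Fischer, Rev. Mod. Phys. \textbf{85}, 421 (2013).
\bibitem{Chang} C. Y. Chang, M. J. Wishon, D. Choi, K. Merghem, A. Ramdane, F. Lelarge, A. Martinez, A. Locquet, and D. S. Citrin, \textit{Visualizing the phase-space dynamics of an external cavity semiconductor laser}, arXiv:1709.06795.
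\bibitem{Brunner} D. Brunner, M. C. Soriano, X. Porte, and I. Fischer, Phys. Rev. Lett. \textbf{115}, 053901 (2015).
\bibitem{Kudo} S. Kudo, R. Funabashi, Y. Tsurumi, K. Kanno, and A. Uchida, arXiv:2612.42893.
\bibitem{Cunillera} A. Cunillera, M. C. Soriano, and I. Fischer, Chaos \textbf{29}, 113113 (2019).
\bibitem{Takens} F. Takens, Lecture Notes in Math. \textbf{898}, 366 (1981).
\bibitem{Sauer} T. Sauer, J. A. Yorke, and M. Casdagli, J. Stat. Phys. \textbf{65}, 579 (1991).
\bibitem{Robinson} J. C. Robinson, Nonlinearity \textbf{18}, 2135 (2005).
\bibitem{Dellnitz} M. Dellnitz, M. Hessel-von Molo, and A. Ziessler, arXiv:1508.07182.
\bibitem{Navarrete} R. Navarrete and D. Viswanath, arXiv:1806.07529.
\bibitem{Yap} H. L. Yap and C. J. Rozell, arXiv:1010.5938.
\bibitem{Eftekhari} A. Eftekhari, H. L. Yap, M. B. Wakin, and C. J. Rozell, Phys. Rev. E \textbf{97}, 022222 (2018).
\bibitem{Tong} Y. Tong and P. Chen, arXiv:2602.04201.
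\bibitem{Kukavica} I. Kukavica and J. C. Robinson, Physica D \textbf{196}, 45 (2004).
\bibitem{Sontag} E. D. Sontag, J. Nonlinear Sci. \textbf{12}, 553 (2002).
\bibitem{Lang} R. Lang and K. Kobayashi, IEEE J. Quantum Electron. \textbf{16}, 347 (1980).
\bibitem{Nussbaum} R. D. Nussbaum, Michigan Math. J. \textbf{20}, 249 (1973).
\bibitem{Tager} A. A. Tager and K. Petermann, IEEE J. Quantum Electron. \textbf{30}, 1553 (1994).
\bibitem{Erneux} T. Erneux, F. Rogister, A. Gavrielides, and V. Kovanis, Opt. Commun. \textbf{183}, 467 (2000).
\bibitem{Chirka} E. M. Chirka, \textit{Complex Analytic Sets} (Kluwer, Dordrecht, 1989).
\bibitem{Rudin} W. Rudin, \textit{Functional Analysis}, 2nd ed. (McGraw-Hill, New York, 1991), Theorem 9.3.
\bibitem{Bardos} C. Bardos, G. Lebeau, and J. Rauch, SIAM J. Control Optim. \textbf{30}, 1024 (1992).
\bibitem{Mane} R. Ma\~n\'e, Lecture Notes in Math. \textbf{898}, 230 (1981); see also J. Mallet-Paret, J. Differential Equations \textbf{22}, 331 (1976).
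\end{thebibliography}
\end{document}
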